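\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\WW}{\mathcal W}
\newcommand{\BB}{\mathcal B}
\newcommand{\An}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\uu}{\mathbf u}
\newcommand{\ve}{\varepsilon}
\newcommand{\st}{\mathrm{st}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{problem}{Main Problem}
\newtheorem*{reduced}{Reduced Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
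\numberwithin{equation}{section}

\begin{document}
\title[Subsonic flows past a thick profile]{Subsonic flows with a vortex line past a thick profile with a wedge or a cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the free boundary problem of Chen, Xin and Zang for steady subsonic Euler flows past a profile with a vortex line, without assuming that the profile is thin or that its trailing edge is a cusp. Solutions are unique in the large and can be continued until the flow becomes sonic. At a wedge, the vortex line is tangent to the side with the larger stagnation pressure. Solvability is decided by one number attached to the profile. If it vanishes, the solution decays like $|x|^{-2}$. For one sign there is no solution. For the other sign and unequal Mach numbers, the flow angle decays like $1/\log|x|$, with a universal constant. This also corrects the existence statement previously given for thin profiles.
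\end{abstract}
\maketitle

\section{Introduction}

In Prandtl's theory of wings \cite{Pr}, the streams passing above and below an airfoil meet at the trailing edge and are separated from there on by a vortex sheet. Plane potential flows have no such sheet. For them, Shiffman \cite{Sh}, Bers \cite{Be}, and Finn and Gilbarg \cite{FG} treated general profiles up to the critical Mach number. When the two streams have different stagnation pressures, the sheet is a contact discontinuity of the full Euler system and must be found as a free boundary. The aim of this paper is a theory of similar scope for such flows.

Subsonic contact discontinuities have been constructed by perturbation in Mach configurations \cite{SXC} and in ducts \cite{Bae}. Large data in nozzles without an airfoil are covered by \cite{CHWX,CDY}. In \cite{CDY} the solution is continued until it becomes sonic or its horizontal mass flux degenerates. Chen, Xin and Zang \cite{CXZ} introduced the problem studied here, in which the gas enters through the vertical line at the leading edge. For every thin profile with a cusp, they state the existence of a solution which is unique among small ones and decays like $|x|^{-\beta}$, $\beta<1$. J.~Chen then considered the whole plane, with the direction at infinity as an unknown (we rely on the account of that work in \cite[\S1]{CYZ}). Chen, You and Zang \cite{CYZ} considered a nozzle. These three works are perturbative, and we know of no earlier theorem for a thick profile or a trailing edge of positive angle.

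We remove both restrictions and determine when the problem of \cite{CXZ} is solvable. The answer differs from the one stated there, even for a flat plate. A subsonic flow has bounded velocity at the trailing edge, and this is one scalar condition. In the classical theory it is met by choosing the circulation, but the entrance condition leaves no circulation free. Elling \cite{El} studied a related obstruction for potential flows past two protruding corners. If the two Mach numbers differ, a nonlinear mode with logarithmic decay can replace the circulation. It has only one sign, so solutions exist on one side of a threshold and not on the other. Our estimates also give existence in the whole plane, where no sign condition arises.

The first difficulty is that the slower stream may stagnate, and at a wedge it does. The elliptic system for the flow angle and the pressure, used also in \cite{SXC,CYZ}, then degenerates on one side of the vortex line. We measure the pressure in both streams by the speed of the faster one. The square root of the degenerate weight is then controlled by the weighted energy itself, and this gives H\"older estimates which survive stagnation. At a wedge they prove a steady version of the tangency rule of Giesing and Maskell, which is known in aerodynamics from local arguments \cite{Gi,BH}.

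The second difficulty is the scalar condition, for which we combine a fixed point argument with shooting. The third is uniqueness without smallness. Here we compare the heights of streamlines and apply a boundary point lemma at the trailing edge, in the spirit of \cite{FG}.

The results are stated in \S2, and \S3 reduces the problem to a fixed domain. The a priori estimates are proved in \S4. The far field and uniqueness are treated in \S5, and the solutions are constructed in \S6.

\section{Statement of the problem and the main result}

The state $U=(\rho,\uu,p)$ of a polytropic gas with exponent $\gamma>1$ satisfies
\begin{equation}\label{euler}
\dv(\rho\uu)=0,\qquad \dv(\rho\uu\otimes\uu)+\nabla p=0,\qquad \dv(\rho\uu B)=0,
\end{equation}
where $B=\frac12|\uu|^2+\frac{\gamma p}{(\gamma-1)\rho}$. We write $A=p/\rho^\gamma$, $M=|\uu|/\sqrt{\gamma p/\rho}$, and $\theta=\arctan(u_2/u_1)$. The background states are $U_0^\pm=(\rho_0^\pm,q_0^\pm,0,p_0)$ with $q_0^\pm>0$. After a reflection we may assume
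\[
0<M_0^-\le M_0^+<1 .
\]

A \emph{profile} $\PP$ is bounded by the graphs $\PP^\pm$ of functions $\zeta^\pm\in W^{2,s}(0,1)$, for some $s\in(1,2]$, with
\[
\zeta^-\le\zeta^+,\qquad \zeta^\pm(0)=0,\qquad \zeta^+(1)=\zeta^-(1).
\]
Its edges are $O=(0,0)$ and $T=(1,\zeta^\pm(1))$. Put $\theta_P^\pm=\arctan(\zeta^\pm)'$. The angle at $T$ is $\omega=\theta_P^-(1)-\theta_P^+(1)\in[0,\pi)$, and $\omega=0$ means a cusp. We denote by $\ve\PP$ the profile given by $\ve\zeta^\pm$. The profile given by $\zeta^\pm(t)+\kappa t$ is denoted by $\PP_\kappa$, so that $\kappa$ plays the role of an angle of incidence.

The vortex line $\Gamma_T$ is the graph of a function $g_T$ on $[1,\infty)$. Let $g^\pm=\zeta^\pm$ on $[0,1]$ and $g^\pm=g_T$ on $[1,\infty)$. Set
\[
\Omega^\pm=\{x_1>0,\ \pm(x_2-g^\pm(x_1))>0\},\qquad H^\pm=\{x_1=0,\ \pm x_2>0\}.
\]

\begin{definition}
A triple $(U^+,U^-,\Gamma_T)$ is a \textbf{subsonic flow} past $\PP$ if:
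\begin{enumerate}
\item $g_T\in C([1,\infty))\cap C^1((1,\infty))$ and $g_T(1)=\zeta^\pm(1)$;
\item $U^\pm\in C^1(\Omega^\pm)\cap C(\overline{\Omega^\pm}\setminus\{O,T\})$ are bounded solutions of \eqref{euler}, with $\rho,p,u_1>0$ on $\overline{\Omega^\pm}\setminus\{O,T\}$;
\item $\uu^\pm$ is tangent to $\PP^\pm\cup\Gamma_T$, and $p^+=p^-$ on $\Gamma_T$;
\item on $H^\pm$, the quantities $A$, $B$, $\rho u_1$ have the same values as for $U_0^\pm$;
\item $\sup M<1$ and $\sup|\theta|<\pi/2$.
\end{enumerate}
\end{definition}

\begin{problem}
Find a subsonic flow past $\PP$ with $U^\pm\to U_0^\pm$ as $|x|\to\infty$.
\end{problem}

Such a flow is called a \emph{solution}. We shall need the constants
\[
b_0^\pm=1-(M_0^\pm)^2,\qquad
\lambda^\pm=\frac{(M_0^\pm/M_0^+)^2}{\sqrt{b_0^\pm}},\qquad
c_0=\frac{\pi(\lambda^++\lambda^-)}{\lambda^+/\sqrt{b_0^+}-\lambda^-/\sqrt{b_0^-}} .
\]
The last one is defined, and positive, when $M_0^+>M_0^-$.

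\begin{main}
Let $\PP$ be any profile.

\textup{(a) Uniqueness.} The Main Problem has at most one solution. If $M_0^+>M_0^-$, every subsonic flow is a solution.

\textup{(b) Trailing edge.} Every subsonic flow is H\"older continuous in $\overline{\Omega^\pm}$, and $g_T\in C^1([1,\infty))$.
\begin{itemize}
\item If $\omega=0$, then $\Gamma_T$ is tangent to $\PP^\pm$ at $T$, and $\uu^\pm(T)\ne0$.
\item If $\omega>0$ and $M_0^+>M_0^-$, then $\Gamma_T$ is tangent to $\PP^+$ at $T$, and $\uu^-(T)=0\ne\uu^+(T)$.
\item If $\omega>0$ and $M_0^+=M_0^-$, then $\Gamma_T$ leaves $T$ along the bisector, and $\uu^\pm(T)=0$.
\end{itemize}

\textup{(c) Far field.} A solution is either \textbf{fast}, that is,
\begin{equation}\label{fast}
|U^\pm-U_0^\pm|\le C(1+|x|)^{-2},\qquad |g_T(x_1)|\le C/x_1,
\end{equation}
or \textbf{slow}, that is, $M_0^+>M_0^-$ and
\begin{equation}\label{slow}
\lim_{|x|\to\infty}\theta(x)\log|x|=-c_0,\qquad g_T(x_1)\sim-c_0\frac{x_1}{\log x_1}.
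\end{equation}

\textup{(d) Solvability.} There is at most one number $\kappa^*$ for which $\PP_{\kappa^*}$ has a fast solution. If it exists, we call $(\PP,U_0^\pm)$ \textbf{subcritical}. In that case:
\begin{itemize}
\item $\PP_\kappa$ has no solution for $\kappa>\kappa^*$.
\item If $M_0^+=M_0^-$, it has no solution for $\kappa<\kappa^*$ either.
\item If $M_0^+>M_0^-$, there is $\kappa_\crit\in(-\infty,\kappa^*)$ such that $\PP_\kappa$ has a slow solution for $\kappa_\crit<\kappa<\kappa^*$, and $\sup M\to1$ as $\kappa\downarrow\kappa_\crit$.
\end{itemize}

\textup{(e) Subcritical range.} The pair $(\PP,U_0^\pm)$ is subcritical whenever $M_0^+$ is below a positive number depending only on $\PP$ and $\gamma$. More precisely:
\begin{itemize}
\item For fixed $M_0^-/M_0^+$ there is $M_\crit\in(0,1]$ such that the pair is subcritical for $M_0^+<M_\crit$, and the fast solutions satisfy $\sup M\to1$ as $M_0^+\uparrow M_\crit$.
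\item For fixed $U_0^\pm$ there is $\ve_\crit\in(0,\infty]$ such that $(\ve\PP,U_0^\pm)$ is subcritical for $0<\ve<\ve_\crit$. If $\ve_\crit<\infty$, the fast solutions satisfy $\sup M\to1$ as $\ve\uparrow\ve_\crit$.
\end{itemize}
\end{main}

\begin{remark}
(1) The profiles of \cite{CXZ} are included, since there $|(\zeta^\pm)''|\le C(t(1-t))^{\alpha-1}$. A finite slope at $O$ is necessary, because $\rho u_1$ is prescribed on $H^\pm$ and $\rho|\uu|$ is bounded.

(2) As in \cite{Be}, existence is asserted up to the first parameter at which the flow becomes sonic. We do not decide whether subsonic solutions can reappear beyond it. We also do not track the weighted norms of higher derivatives used in \cite{CXZ}.

(3) If $M_0^+=M_0^-$, the substitution principle of Munk and Prim \cite{MP} turns the flow into a potential flow. The essential case is $M_0^+>M_0^-$.
\end{remark}

For thin profiles the threshold can be computed. Set
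\[
\KK=\frac2\pi\int_0^1\frac{\lambda^+(\zeta^+)'(t)+\lambda^-(\zeta^-)'(t)}{(\lambda^++\lambda^-)\sqrt{1-t^2}}\,dt .
\]

\begin{theorem}[Thin profiles]\label{thin}
Fix $\PP$ and $U_0^\pm$. As $\ve\to0$,
\[
\kappa^*(\ve\PP)=-\ve\KK+o(\ve).
\]
The fast solution past $(\ve\PP)_{\kappa^*}$ satisfies $|U^\pm-U_0^\pm|\le C\ve|x|^{-2}$ for $|x|\ge2$, and $|g_T|\le C\ve/x_1$. For small $\ve>0$, the Main Problem for $\ve\PP$ itself has
\begin{itemize}
\item no solution, if $\KK>0$, or if $\KK\neq0$ and $M_0^+=M_0^-$;
\item exactly one solution, which is slow, if $\KK<0$ and $M_0^+>M_0^-$.
\end{itemize}
\end{theorem}

\begin{remark}\label{correct}
The Main Theorem of \cite{CXZ} (we refer to the arXiv version) asserts that a solution of size $O(\ve)$ with algebraic decay exists for every thin profile with a cusp. By Theorem \ref{thin} this is false when $\KK\ne0$. An example is the plate $\zeta^\pm(t)=t$, for which $\KK=1$.

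This can be checked independently of \S\S4--5. Dividing the estimate of \cite{CXZ} by $\ve$ and letting $\ve\to0$ gives a decaying solution of the linear problem \eqref{linear} below with $\kappa_1=0$, and \eqref{mean} then gives $\KK=0$.

The gap is in the surjectivity of the linearized map in \cite[\S5]{CXZ}. The function $\delta\bar v_1^+$ is prescribed there to be $G(y_2)$ on $H^+$ and $0$ on the profile. Its continuity at $O$ requires $G(0)=0$. By Hopf's lemma this fails whenever the pressure datum is nonnegative and not identically zero.
\end{remark}

Without the entrance, no sign condition is needed for existence.

\begin{theorem}[The whole plane]\label{plane}
Let $\PP$ be any profile, and let $M_0^+$ be small, depending only on $\PP$ and $\gamma$. Then there is a uniformly subsonic flow in the whole exterior of $\PP$, consisting of two streams with the values $A,B$ of $U_0^\pm$, separated by vortex lines attached at $O$ and $T$. At infinity it tends to $U_0^\pm$ rotated through some angle $\theta_\infty$. Part \textup{(b)} of the Main Theorem holds at both edges. The same is true for arbitrary $U_0^\pm$ and the profile $\ve\PP$ with $\ve$ small.
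\end{theorem}

We do not claim that $\theta_\infty$ is unique.

\section{Reformulation of the Main Problem}

Let a subsonic flow be given. Its stream function $\psi^\pm$, defined by $\nabla\psi^\pm=(-\rho u_2,\rho u_1)$ and $\psi^\pm(O)=0$, is Lipschitz. It vanishes on $\PP^\pm\cup\Gamma_T$ and increases strictly in $x_2$. So each streamline in $\Omega^\pm$ is a graph of bounded slope which reaches $H^\pm$. Hence $A$ and $B$ are constant in $\Omega^\pm$, and each stream is irrotational.

In each stream, the quantities $q=|\uu|$, $j=\rho q$, $a=jq=\gamma pM^2$ and $b=1-M^2$ are therefore functions of $p$. If $p_\st^\pm$ is the stagnation pressure, then
\begin{equation}\label{gas}
M^\pm(p)^2=\frac2{\gamma-1}\Big(\big(p_\st^\pm/p\big)^{\frac{\gamma-1}\gamma}-1\Big),\qquad
q'=-\frac1j,\qquad \frac{j'}j=-\frac ba,\qquad a'=-1-b .
\end{equation}
We have $p_\st^+\ge p_\st^-$, with equality exactly when $M_0^+=M_0^-$. A subscript $0$ denotes the value at $p_0$.

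\textbf{Subsonic cut-off.} Following \cite{Sh,Be}, fix $M_c\in(M_0^+,1)$. At pressures below the one where $M^\pm=M_c$, set $b^\pm=1-M_c^2$ and continue $a^\pm,j^\pm,q^\pm$ by the differential equations in \eqref{gas}. Then $q^\pm$ and $j^\pm$ are decreasing bijections of $(-\infty,p_\st^\pm)$ onto $(0,\infty)$, and $b^+\le b^-$.

Moreover $a^+\ge a^-$, strictly if $M_0^+>M_0^-$. Indeed, the cut-off only increases $a^+$, and once the lower stream is also cut off, $a^+$ and $a^-$ have the same slope.

In \emph{both} streams we replace $p$ by
\[
\sigma=\log\big(q^+(p)/q_0^+\big).
\]
Let $\sigma_\st\in[-\infty,0)$ be its value at $p_\st^-$. Put $e^+=1$, and $e^-=a^-/a^+$ for $\sigma>\sigma_\st$. By \eqref{gas},
\begin{equation}\label{e}
0<e^-\le1,\qquad \frac{de^-}{d\sigma}=1+b^--e^-(1+b^+)\in[0,2].
\end{equation}
In particular $e^-\ge e_0^-=(M_0^-/M_0^+)^2$ for $\sigma\ge0$. If $M_0^+=M_0^-$, then $e^-\equiv1$. Otherwise $\sigma_\st$ is finite, and $e^-$ is comparable to $\sigma-\sigma_\st$ on bounded ranges. We also write
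\[
\tau^\pm(\sigma)=\log\frac{q^\pm}{q_0^\pm}=\int_0^\sigma\frac{d\sigma}{e^\pm}.
\]
Note that $\tau^-\to-\infty$ as $\sigma\downarrow\sigma_\st$.

The entrance condition $j^\pm\cos\theta=j_0^\pm$ takes the form $\sigma=S^\pm(\theta)$. Since $d\log j^\pm/d\sigma=b^\pm/e^\pm$, we have
\begin{equation}\label{S}
0\le S^-\le S^+\le\frac{-\log\cos\theta}{1-M_c^2},\qquad
S^\pm(\theta)=\frac{\lambda^\pm}{2\sqrt{b_0^\pm}}\,\theta^2+O(\theta^4).
\end{equation}
The difference $Z=S^+-S^-$ vanishes identically if $M_0^+=M_0^-$. Otherwise $Z(\theta)>0$ for $\theta\ne0$.

\textbf{The fixed domain.} Let $J$ be the rotation by $\pi/2$, and put $\mathbf t=(\cos\theta,\sin\theta)$ and $\mathbf n=J\mathbf t$. The equations $\dv(j\mathbf t)=0=\operatorname{curl}(q\mathbf t)$ are equivalent to
\[
\nabla\log q=J\mathsf B_0\nabla\theta,\qquad \mathsf B_0=\mathbf t\otimes\mathbf t+b^{-1}\mathbf n\otimes\mathbf n .
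\]
The map $\xi=(x_1,x_2-g^\pm(x_1))$ sends $\Omega^\pm$ onto the quadrant $\QQ^\pm=\{\xi_1>0,\pm\xi_2>0\}$. It sends $\PP^\pm$ onto the two faces $\Sigma^\pm$ of the slit $[0,1]\times\{0\}$, and $\Gamma_T$ onto $\WW=(1,\infty)\times\{0\}$. We keep the names $O,T,H^\pm$ and put $\DD=\QQ^+\cup\WW\cup\QQ^-$. The two faces are kept distinct in $\overline\DD$.

With $e=e^\pm$ in $\QQ^\pm$, the equations become
\begin{equation}\label{sys}
\nabla\sigma=eJ\mathsf B\nabla\theta,\qquad \mathsf B=G\mathsf B_0G^{\top},\qquad
G=\begin{pmatrix}1&0\\-\tan\theta(\xi_1,\pm0)&1\end{pmatrix}.
\end{equation}
The ellipticity constants of $\mathsf B$ depend only on $M_c$ and $\sup|\theta|$.

\begin{reduced}
Find $(\theta,\sigma)$, continuous and locally in $W^{1,2}$ on $\overline\DD\setminus\{O,T\}$, such that:
\begin{enumerate}
\item $\sup|\theta|<\pi/2$, $\sup\sigma<\infty$, and $\sigma>\sigma_\st$ on $\overline{\QQ^-}\setminus\{O,T\}$;
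\item \eqref{sys} holds in $\DD$;
\item $\theta=\theta_P^\pm$ on $\Sigma^\pm$, and $\sigma=S^\pm(\theta)$ on $H^\pm$.
\end{enumerate}
\end{reduced}

We call such a pair a \emph{reduced flow}. It is a \emph{reduced solution} if it also tends to $(0,0)$ at infinity. A reduced flow defines a vortex line by $g_T'=\tan\theta(\cdot,0)$. In the variables $x$ the coefficients are Lipschitz functions of $(\theta,\sigma)$, so the pair is $C^1$ in $\Omega^\pm$ by interior regularity. It therefore gives a subsonic flow whenever the cut-off is inactive.

\textbf{Euler--Lagrange coordinates.} As in \cite{Bae,CXZ,CDY}, we also use the stream function as a coordinate. Let $y=(x_1,\sqrt{b_0^\pm}\,\psi^\pm/j_0^\pm)$, and let $\phi(y)=x_2$ be the height of the streamlines. For $v_2>0$ define
\[
F^\pm(v)=\frac1{a_0^+}\max_{p<p_\st^\pm}\Big\{\frac{j_0^\pm}{\sqrt{b_0^\pm}}\,q^\pm(p)\sqrt{1+v_1^2}+pv_2\Big\}.
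\]
Since $q''=-b/(aj)<0$, the Hessian $D^2F^\pm$ is positive definite and locally Lipschitz. We have
\[
\nabla\phi=\Big(\tan\theta,\frac{j_0}{\sqrt{b_0}\,j\cos\theta}\Big),\qquad
a_0^+\,DF(\nabla\phi)=\Big(\frac{j_0}{\sqrt{b_0}}\,u_2,\ p\Big).
\]
So the vertical momentum equation and the continuity of $p$ give
\begin{equation}\label{phi}
\dv DF(\nabla\phi)=0\ \text{ in }\DD,\qquad \phi=\zeta^\pm\ \text{ on }\Sigma^\pm,\qquad \phi=\phi_0\ \text{ on }H^\pm .
\end{equation}
Here $\phi_0=y_2/\sqrt{b_0^\pm}$, and $D^2F^\pm(\nabla\phi_0)=\lambda^\pm I$. We write $\lambda=\lambda^\pm$ in $\QQ^\pm$. The map $x\mapsto y$ is locally bi-Lipschitz away from the edges. Lemma \ref{away} will show that it is onto $\QQ^\pm$ and bi-Lipschitz near infinity.

For a subsonic flow, take tangential difference quotients in \eqref{phi} along $\WW$, $H^\pm$ and $\Sigma^\pm$, using $W^{2,s}\subset W^{3/2,2}$ on the slit. They show that $\phi$ is locally in $W^{2,2}$ on $\overline{\QQ^\pm}\setminus\{O,T\}$. Thus every subsonic flow is a reduced flow for each $M_c>\sup M$.

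\section{Estimates for the fixed boundary value problem}

We write $\BB_r$ for a disc, $\An_r=\BB_{2r}\setminus\BB_r$, and $C_r=\{|\xi|=r,\ \xi_1\ge0\}$. A superscript $\pm$ denotes the part in $\QQ^\pm$, and $s'=s/(s-1)$.

We use the following standard facts on a system $\nabla z=J\mathsf A\nabla\theta$, where $\mathsf A$ is measurable, bounded and uniformly elliptic, but not necessarily symmetric. Both $\theta$ and $z$ solve uniformly elliptic equations in divergence form. So they satisfy the inequalities of Caccioppoli and Harnack and the strong maximum principle. They also satisfy H\"older estimates, in the interior and up to a Lipschitz boundary with H\"older data \cite[Ch.~8]{GT}. Isolated singularities of bounded solutions are removable. Caccioppoli's inequality gives $\osc_{\BB_r}z\le C\osc_{\BB_{2r}}\theta$. Summing this over Whitney balls transfers a H\"older estimate up to the boundary from $\theta$ to $z$.

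\textbf{The approximate problem.} Let $R>4$, let $\delta\in(0,e_0^-)$ be small, and let $|k|<\pi/2$. Replace $e^-$ by $\max(e^-,\delta)$, also in the definition of $\tau^-$. Here $e^-=0$ and $b^-=1$ for $\sigma\le\sigma_\st$. An \emph{approximate solution} is a continuous $W^{1,2}$ solution of \eqref{sys} on the closure of $\DD_R=\DD\cap\BB_R(O)$ which satisfies, for some constant $\mu$,
\begin{equation}\label{approx}
\begin{aligned}
&\theta=\theta_P^+\ \text{on }\Sigma^+,\qquad
\theta=\theta_P^--\omega\big(1-\tfrac{1-\xi_1}\delta\big)_+\ \text{on }\Sigma^-,\qquad \theta=k\ \text{on }C_R,\\
&\sigma=S^+(\theta)\ \text{on }H^+,\qquad \sigma=S^-(\theta)-\mu\ \text{on }H^- .
\end{aligned}
\end{equation}
For reduced flows we set $\mu=0$. Let $\theta_*<\pi/2$ be a bound for $|\theta|$. The constants $C$ and $\alpha>0$ below may depend on $\theta_*$, $M_c$, $M_0^\pm$, $s$ and $\|\zeta''\|_{L^s}$, but never on $R$ or $\delta$.

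From \eqref{sys} and \eqref{e} we get
\begin{equation}\label{key}
d\theta\wedge d\sigma=e\,\mathsf B\nabla\theta\cdot\nabla\theta\,d\xi,\qquad
|\nabla\sigma|\le Ce|\nabla\theta|,\qquad
|\nabla\sqrt e\,|\le C\sqrt e\,|\nabla\theta|\ \text{ in }\QQ^\pm .
\end{equation}
Hence, for any function $f$ with $|f|\le\pi$,
\begin{equation}\label{key2}
|\nabla(\sqrt e\,(\theta-f))|\le C\sqrt e\,|\nabla\theta|+|\nabla f|\quad\text{in }\QQ^\pm .
\end{equation}
Continue $\theta_P^\pm$ as constants for $t\ge1$, and set $\Theta^\pm(\xi)=\int_0^1\theta_P^\pm(\xi_1+t|\xi_2|)\,dt$. Then $\Theta^\pm=\theta_P^\pm(1)$ on $\WW$. Young's convolution inequality on horizontal lines gives
\begin{equation}\label{ext}
\int_{\QQ^\pm\cap\{|\xi_2|<r\}}|\nabla\Theta^\pm|^2\le C\int_0^rh^{1-2/s}dh\le Cr^{2/s'}.
\end{equation}

\begin{lemma}\label{flux}
Consider a reduced flow or an approximate solution in the region $V$ between $C_r$ and $C_{r'}$, where $2\le r<r'$. For an approximate solution, the inner curve may also be $\Sigma^+\cup\Sigma^-$. Then $\theta$ lies in $V$ between its extreme values on the two curves.

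Let $t_0<t_1$. If $\theta\le t_0$ on the inner curve and $\theta\ge t_1$ on the outer one, then
\begin{equation}\label{fluxineq}
c\,(t_1-t_0)^2\le\int_{t_0}^{t_1}(Z(t)+\mu)\,dt,
\end{equation}
with $c>0$ independent of $t_0$ and $t_1$. If $\theta\ge t_1$ on the inner curve and $\theta\le t_0$ on the outer one, \eqref{fluxineq} holds with the sign of the integral reversed.
\end{lemma}

\begin{proof}
Let $f$ be Lipschitz, with $f(\theta)$ constant on each of the two curves. By \eqref{key} and Stokes' formula,
\[
\int_Vf'(\theta)\,e\,\mathsf B\nabla\theta\cdot\nabla\theta=-\int_{\partial V}\sigma\,df(\theta).
\]
Only $H^\pm$ contribute on the right. Both are traversed downwards, and there the integrand is the differential of a function of $\theta$. If $f(t)=(t-t_1)_+$ or $f(t)=(t_0-t)_+$, and $f(\theta)$ vanishes on both curves, the right side is zero. This is the maximum principle.

For $f(t)=\min(t_1,\max(t_0,t))$ the right side is $\pm\int_{t_0}^{t_1}(Z+\mu)$. The left side is at least $c(t_1-t_0)^2$, because $e$ has a positive lower bound on $\overline V$ and $f(\theta)$ passes from one of the values $t_0,t_1$ to the other.
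\end{proof}

\begin{lemma}\label{away}
Consider reduced flows, or approximate solutions with $\mu=0$.
\begin{enumerate}
\item On each compact subset of $\overline{\QQ^\pm}\setminus\{T\}$, the functions $\theta$ and $\tau^\pm(\sigma)$ are bounded in $C^\alpha\cap W^{1,2}$, once $R$ is large and $\delta$ is small.
\item For reduced flows, the same bounds hold after rescaling on $\An_r^\pm(O)$, uniformly in $r\ge2$. They also hold on $\An_r^\pm(T)$, uniformly in $r\le\frac14$, if a suitable constant is subtracted from $\tau^\pm(\sigma)$.
\end{enumerate}
In particular, a reduced flow satisfies $e\ge c>0$ outside any neighbourhood of $T$.
\end{lemma}

\begin{proof}
\textbf{Step 1. The vortex line.} Consider discs centred at a point of $\WW$ which do not meet the slit or $C_R$. Put $\EE(r)=\int_{\BB_r}e|\nabla\theta|^2$. Since $\dv(e\mathsf B\nabla\theta)=0$, for every constant $m$ we have
\begin{equation}\label{cacc}
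\EE(r)\le Cr^{-2}\int_{\An_r}e\,(\theta-m)^2 .
\end{equation}
Taking $m=0$ gives $\EE(r)\le C$.

Now let $m$ be the mean of $\theta$ over $\An_r^+$, where $e=1$. The Poincar\'e and trace inequalities in $\An_r^+$ give
\[
r^{-2}\int_{\An_r^+}(\theta-m)^2+r^{-1}\int_{\An_r\cap\WW}(\theta-m)^2\le C\int_{\An_r^+}|\nabla\theta|^2 .
\]
The function $u=\sqrt{e^-}\,(\theta-m)$ in $\An_r^-$ satisfies $|u|\le|\theta-m|$ on $\WW$. So \eqref{key2} and Poincar\'e's inequality with a trace term yield
\[
r^{-2}\int_{\An_r^-}u^2\le Cr^{-1}\int_{\An_r\cap\WW}u^2+C\int_{\An_r^-}|\nabla u|^2\le C\int_{\An_r}e|\nabla\theta|^2 .
\]
Thus $\EE(r)\le C(\EE(2r)-\EE(r))$. Widman's hole-filling iteration gives
\begin{equation}\label{hole}
\EE(r)\le C(r/r')^{2\alpha}\EE(r')\qquad(r\le r').
\end{equation}
Since $e=1$ in $\QQ^+$, Campanato's argument on the upper half-discs now bounds the H\"older seminorm of $\theta|_\WW$. No lower bound for $e^-$ has been used.

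\textbf{Step 2. The quadrants.} In $\QQ^\pm$ put $z^\pm=\tau^\pm(\sigma)-\tau^\pm(S^\pm(\theta))$. Then
\begin{equation}\label{z}
\nabla z^\pm=J\big(\mathsf B+(\tau^\pm\circ S^\pm)'(\theta)J\big)\nabla\theta,\qquad z^\pm=0\ \text{ on }H^\pm .
\end{equation}
The matrix is uniformly elliptic. It is also uniformly bounded, because $S^-\ge0$ and $e^-\ge e_0^-$ for $\sigma\ge0$. Reflect $\theta$ evenly and $z^\pm$ oddly across $H^\pm$. We obtain a system in a half-plane, and by Step 1 the boundary values of $\theta$ are H\"older continuous away from $T$ and its mirror image.

The linear theory gives the H\"older bounds for $\theta$ and $z^\pm$, including at $O$. The additive constant in $z^\pm$ is fixed on $H^\pm$. The bound for $\tau^-$ keeps $\sigma$ away from $\sigma_\st$ in $\QQ^-$. The $W^{1,2}$ bounds then follow from Caccioppoli's inequality and \eqref{ext}. Both steps are scale invariant, which gives (2).
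\end{proof}

Because of the reflection in Step 2, all the linear estimates, including Harnack's inequality, hold up to $H^\pm$.

\begin{lemma}\label{speed}
Every approximate solution with $\mu=0$ satisfies
\[
\sigma\le t_*+CN,\qquad t_*=\max_{|\theta|\le\theta_*}S^+(\theta),\qquad N=\sum_\pm\|(\zeta^\pm)''\|_{L^s}.
\]
Here $C$ depends only on $s$, $M_c$ and an upper bound for $\theta_*$.
\end{lemma}

\begin{proof}
For $t\ge t_*$, the function $u=(\sigma-t)_+$ vanishes on $H^\pm$. By \eqref{key} and $e\le1$,
\[
c\int|\nabla u|^2\le\int d\theta\wedge du=-\int_{\Sigma^+\cup\Sigma^-}u\,d\theta\le N\|u\|_{L^{s'}(\Sigma^+\cup\Sigma^-)} .
\]
For the last step, note that $\Sigma^-$ is traversed from $T$ to $O$. In this direction the term containing $\omega$ in \eqref{approx} is nondecreasing, so its contribution is nonpositive.

Let $l(t)$ be the length of the part of $\Sigma^+\cup\Sigma^-$ where $\sigma>t$. The trace inequality $\|u\|_{L^{3s'}(\Sigma^\pm)}\le C\|\nabla u\|_{L^2}$ and H\"older's inequality give
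\[
l(t')\le\Big(\frac{CN}{t'-t}\Big)^{3s'}l(t)^2\qquad(t'>t\ge t_*).
\]
By Stampacchia's iteration, $l(t)=0$ for $t=t_*+CN$. For this $t$ the first inequality gives $u\equiv0$.
\end{proof}

\begin{proposition}\label{edge}
Every reduced flow satisfies part \textup{(b)} of the Main Theorem. Within each of its three cases, the H\"older bounds are locally uniform in $\sup\sigma$, $\omega$ and the other data.
\end{proposition}

\begin{proof}
By Lemma \ref{away} it suffices to work near $T$. All discs are centred at $T$, and $r\le\frac14$. Put
\[
\EE(r)=\int_{\BB_r}e|\nabla\theta|^2,\qquad \FF_r=\int_{\An_r}e|\nabla\theta|^2+r^{2/s'}.
\]
The function $\sqrt e\,(\theta-\Theta^\pm)$ vanishes on $\Sigma^\pm$. So \eqref{key2}, \eqref{ext} and the Poincar\'e and trace inequalities give
\begin{equation}\label{poin}
r^{-2}\int_{\An_r^\pm}e^\pm(\theta-\Theta^\pm)^2+r^{-1}\int_{\An_r\cap\WW}e^\pm(\theta-\theta_P^\pm(1))^2\le C\FF_r .
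\end{equation}

\textbf{Case 1: $\omega=0$.} The functions $\Theta^\pm$ agree on $\WW$ and form one function $\Theta$. Test the equation for $\theta$ with $\eta^2(\theta-\Theta)$, where $\eta$ is a cut-off for $\BB_r$ in $\BB_{2r}$. The point $T$ is removed by a logarithmic cut-off, since $\theta$ and $e$ are bounded. With \eqref{poin} we get $\EE(r)\le C\FF_r<\infty$. Hole-filling gives
\begin{equation}\label{decay}
\EE(r)\le Cr^{2\alpha}.
\end{equation}
By \eqref{hole}, the same bound holds for discs centred on $\WW$ near $T$. So $\theta|_\WW$ is H\"older continuous up to $T$, and its limit is $\theta_P^+(1)$ by \eqref{poin}. Step 2 of Lemma \ref{away} now applies up to $T$ in both quadrants. Thus $\theta$ and $\log q^\pm$ are H\"older continuous there.

\textbf{Case 2: $\omega>0$ and $M_0^+>M_0^-$.} Let $\chi$ be a smooth function of the polar angle about $T$, equal to $0$ on $\Sigma^-$ and to $1$ on $\WW$. The functions $\Theta^+$ and $\Theta^--\omega\chi$ agree on $\WW$. Using them in Caccioppoli's inequality on annuli, we get $\FF_r\le C$.

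On $\WW$ we have $\omega\sqrt{e^-}\le|\theta-\theta_P^+(1)|+\sqrt{e^-}\,|\theta-\theta_P^-(1)|$. Hence \eqref{poin} gives
\begin{equation}\label{small}
r^{-1}\int_{\An_r\cap\WW}e^-\le C\FF_r .
\end{equation}
Put $\bar\sigma=\sigma-\sigma_\st$, so that $0<\bar\sigma\le Ce^-$ on $\overline{\QQ^-}\setminus\{T\}$. Apply Poincar\'e's inequality with a trace term to $\bar\sigma$ in $\An_r^+$ and to $\sqrt{e^-}$ in $\An_r^-$. By \eqref{key}, \eqref{small} and the trace inequality,
\[
r^{-2}\int_{\An_r}\frac{\bar\sigma^2}e\le C\FF_r,\qquad
\|\bar\sigma\|_{L^{s'}(\Sigma^\pm\cap\An_r)}\le Cr^{1/s'}.
\]
Let $r_0<r/2$, and let $\eta$ be a cut-off equal to $1$ on $\BB_r\setminus\BB_{2r_0}$ and to $0$ outside $\BB_{2r}\setminus\BB_{r_0}$. Stokes' formula gives
\[
\int\eta\,d\theta\wedge d\sigma=-\int\bar\sigma\,d\theta\wedge d\eta-\int_{\Sigma^+\cup\Sigma^-}\eta\bar\sigma\,d\theta
\le C\FF_r+C\FF_{r_0}+Cr^{1/s'},
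\]
where the boundary term was summed over dyadic intervals. Since $\FF_{r_0}\le C$, the energy $\EE(r)$ is finite. Therefore $\FF_{r_0}\to0$ as $r_0\to0$, and $\EE(r)\le C\FF_r+Cr^{1/s'}$. This gives \eqref{decay} again.

As in Case 1, $\theta|_\WW$ is H\"older continuous with limit $\theta_P^+(1)$. Hence $\theta$ and $\log q^+$ are H\"older continuous up to $T$ in $\QQ^+$. Near stagnation, $e^-$ is comparable to $(q^-)^2$. So \eqref{small} and \eqref{decay} show that $q^-\le Cr^\alpha$ at some point of $\An_r\cap\WW$. By Lemma \ref{away}(2), this bound holds throughout $\An_r^-$, and $U^-$ is H\"older continuous up to $T$. In particular,
\begin{equation}\label{pT}
p^\pm(T)=p_\st^- .
\end{equation}

\textbf{Case 3: $\omega>0$ and $M_0^+=M_0^-$.} Now $e\equiv1$, so $\theta+i\sigma$ is quasiregular in the slit disc. Open the slit by a square root and use the Stoilow factorization \cite[Ch.~5]{AIM}. It gives $\theta+i\sigma=f(X)$, where $f$ is holomorphic and $X$ is a bi-H\"older map of the opened disc onto a half-disc, with $X(T)=0$.

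The function $\operatorname{Re}f$ is bounded, and its boundary values are H\"older continuous except for a jump of size $\omega$ at $0$. By Privalov's theorem, $\sigma=\pm\frac\omega\pi\log|X|+O(1)$. Since $\sigma$ is bounded above, the sign is $+$, and $q^\pm\le C|x-T|^\alpha$. By Lemma \ref{away}(2), $U^\pm$ is H\"older continuous up to $T$.

Thus $\mathsf B_0\to I$ at $T$. In the variables $x$, every blow-up limit of $\theta$ at $T$ is a bounded harmonic function in the tangent sector, with boundary values $\theta_P^\pm(1)$. This function is unique. With $\bar\theta=\frac12(\theta_P^+(1)+\theta_P^-(1))$, we obtain
\[
\theta=\bar\theta-\frac\omega{2\pi-\omega}\big(\arg(x-T)-\bar\theta\big)+o(1).
\]
The chord slope $m=(g_T(x_1)-g_T(1))/(x_1-1)$ is bounded and satisfies $(x_1-1)m'=\tan\theta-m$. Suppose $m>\tan\bar\theta+\epsilon$ at points arbitrarily close to $1$. To the left of such a point we would have $(x_1-1)m'\le-\epsilon/2$, so $m$ would be unbounded. The opposite inequality is excluded in the same way. Hence $m$, and then $g_T'$, tend to $\tan\bar\theta$.
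\end{proof}

\section{The far field and uniqueness}

We say that \textbf{(F)} holds if $\theta$ has a zero on $C_r$ for every $r\ge2$.

\begin{lemma}\label{conv}
A reduced flow is a reduced solution if $M_0^+>M_0^-$, or if \textup{(F)} holds.
\end{lemma}

\begin{proof}
Let $\eta$ be a radial cut-off equal to $1$ for $3<|\xi|<r$ and to $0$ outside $2<|\xi|<2r$. Apply Stokes' formula to $\eta^2\theta\,d\sigma$. On $H^\pm$ we have $\theta\,d\sigma=dY^\pm(\theta)$, where $(Y^\pm)'(t)=t(S^\pm)'(t)$. So the boundary terms are at most $C\int|d\eta^2|\le C$. Since also $\int|\nabla\eta|^2\le C$, we get $\int_{|\xi|>3}|\nabla\theta|^2<\infty$.

By Lemma \ref{away}(2), the oscillations of $\theta$ and $\sigma$ on $C_r$ then tend to zero. Comparing the two ends of $C_r$ gives $Z(\theta)\to0$. Under either hypothesis, $\theta\to0$, and hence $\sigma\to0$.
\end{proof}

\begin{proposition}\label{far}
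A reduced solution is fast if \textup{(F)} holds, and slow otherwise.
\end{proposition}

\begin{proof}
\textbf{Step 1. Suppose that (F) holds.} By Lemma \ref{flux}, $m(r)=\max_{C_r}|\theta|$ is also the supremum of $|\theta|$ outside $C_r$. The nonnegative solutions $m(r)\pm\theta$ equal $m(r)$ somewhere on $C_{2r}$. By Harnack's inequality, $m(2r)\le(1-c)m(r)$. With \eqref{z} this gives
\[
|\theta|+|\sigma|\le C|\xi|^{-\epsilon}\quad\text{for }|\xi|\ge2,\ \text{with some }\epsilon\in(0,1).
\]

Pass to the coordinates $y$, with polar coordinates $(r,\vartheta)$, and put $w=\phi-\phi_0$. Then $w=0$ on $H^\pm$, $|w|\le Cy_1$, and $w=O(r^{1-\epsilon})$. By \eqref{phi},
\[
\big(\lambda^\pm\delta_{ik}+O(r^{-\epsilon})\big)w_{y_iy_k}=0\ \text{ in }\QQ^\pm,\qquad
\mathbf l^+\cdot\nabla w^+=\mathbf l^-\cdot\nabla w^-\ \text{ on }\WW,
\]
where $\mathbf l^\pm=(0,\lambda^\pm)+O(r^{-\epsilon})$. Take $1-\epsilon<\nu_1<\nu_2<1$ and $0<\vartheta_0<(1-\nu_2)\pi/2$. For small $\eta>0$ define
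\begin{align*}
h_1&=r^{\nu_1}\cos(\nu_2|\vartheta|+\vartheta_0),\\
h_2&=r^{-1}\cos\vartheta-r^{-1-\epsilon/2}\Big[\cos\vartheta+\eta\Big(\vartheta^2+|\vartheta|-\frac{\pi^2}4-\frac\pi2\Big)\Big].
\end{align*}
The first barrier is of the type used in \cite{CXZ}. In $\QQ^\pm$ we have $\Delta h_1\le-cr^{\nu_1-2}$ and $\Delta h_2\le-2\eta r^{-3-\epsilon/2}$. On $\WW$,
\[
\partial_2h_1^\pm=\mp\nu_2r^{\nu_1-1}\sin\vartheta_0,\qquad \partial_2h_2^\pm=\mp\eta r^{-2-\epsilon/2}.
\]
These terms dominate the errors for $r\ge R_0$, with $R_0$ large. So both functions are strict supersolutions in $\QQ^\pm$, and they satisfy $\mathbf l^+\cdot\nabla h^+<\mathbf l^-\cdot\nabla h^-$ on $\WW$. Moreover, $h_2$ is comparable to $y_1/r^2$.

For $t>0$, the functions $\pm w-Ch_2-th_1$ therefore have no positive maximum in $\QQ^\pm$ or on $\WW$. They are nonpositive on $H^\pm$, on $r=R_0$, and near infinity. Letting $t\to0$ gives $|w|\le Cy_1/r^2$.

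Since $g_T=w(\cdot,0)$, this proves the second estimate in \eqref{fast}. By Caccioppoli's inequality for $w$, the mean of $\theta^2$ over $\An_r(O)$ is $O(r^{-4})$. Local boundedness for $\theta$, together with \eqref{z}, gives the first estimate.

\textbf{Step 2. Suppose that $\theta$ has no zero on some $C_r$.} Apply Lemma \ref{flux} between $C_r$ and a much larger half-circle. Since $Z\ge0$, we cannot have $\theta>0$ on $C_r$. So $\theta<0$ there, and \eqref{fluxineq} forces $M_0^+>M_0^-$. By the maximum principle, $\theta<0$ everywhere outside $C_r$.

In the coordinates $y$, system \eqref{sys} reads $\nabla\sigma=J\mathsf C\nabla\theta$, with $\mathsf C=\lambda I+O(|\theta|+|\sigma|)$. Put $\theta_r=\theta(r,0)$. By Harnack's inequality, along subsequences $\theta(r\,\cdot)/\theta_r$ converges to a limit $V>0$. After even reflection across $H^\pm$, this limit solves $\dv(\lambda\nabla V)=0$ in $\R^2\setminus\{0\}$. The function
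\begin{equation}\label{symm}
\lambda^+V(y_1,|y_2|)+\lambda^-V(y_1,-|y_2|)
\end{equation}
is positive and harmonic in the punctured plane, hence constant. Then $V(y_1,y_2)-V(y_1,-y_2)$ is bounded and harmonic there, and odd, hence zero. So $V\equiv1$. With Caccioppoli's inequality and \eqref{z}, we get on $\An_r(O)$
\[
\theta=(1+o(1))\theta_r,\qquad \sigma=O(|\theta_r|),\qquad \|\nabla\theta\|_{L^2}=o(|\theta_r|).
\]

Integrating $d\sigma$ over the half-circle $|y|=r$ gives, for almost every $r$,
\[
\int_{-\pi/2}^{\pi/2}\mathsf C\nabla\theta\cdot y\,d\vartheta=S^+(\theta(0,r))-S^-(\theta(0,-r)).
\]
Put $I(r)=\int_{-\pi/2}^{\pi/2}\lambda\theta\,d\vartheta$. Integrate the last identity against $dr/r$ over $(r,2r)$ and use \eqref{S}. The error caused by $\mathsf C-\lambda I$ is $o(\theta_r^2)$. We obtain
\[
I(2r)-I(r)=(d_0\log2+o(1))\theta_r^2,\qquad I(r)=(\Lambda+o(1))\theta_r,
\]
where $\Lambda=\frac\pi2(\lambda^++\lambda^-)$ and $d_0=\Lambda/c_0$. Hence $1/I(2r)-1/I(r)\to-d_0\Lambda^{-2}\log2$. Summing gives $\theta_r\log r\to-\Lambda/d_0=-c_0$. Since $g_T'=\tan\theta$, this proves \eqref{slow}.
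\end{proof}

We need the boundary point lemma of Finn and Gilbarg \cite{FG} (see also \cite{Sa}). Let $w$ be $C^1$ on a closed disc and solve $\dv(\mathsf A\nabla w)=0$, with $\mathsf A$ symmetric, positive definite and H\"older continuous. If $w>0$ inside and $w$ vanishes at a boundary point, then its inner normal derivative at that point is positive.

\begin{proposition}\label{comp}
\textup{(i)} A profile has at most one reduced solution.

\textup{(ii)} If $\PP_{\kappa^*}$ has a fast reduced solution and $\PP_\kappa$ has a reduced solution, then $\kappa\le\kappa^*$.
\end{proposition}

\begin{proof}
Let $\phi$ and $\tilde\phi$ belong to two reduced solutions. Their difference $w=\phi-\tilde\phi$ is continuous on $\overline\DD$ and vanishes on $H^\pm$. It satisfies
\[
\dv(\mathsf A\nabla w)=0,\qquad \mathsf A=\int_0^1D^2F(\nabla\tilde\phi+t\nabla w)\,dt .
\]
This equation is locally uniformly elliptic in $\DD$, so the maximum principle applies. Also $\mathsf A\to\lambda I$ and $w=o(|y|)$ at infinity.

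(ii) Let $\phi$ belong to $\PP_\kappa$, and let $\tilde\phi$ be the fast solution. Then $\tilde\phi-\phi_0\to0$ at infinity. If $\phi$ is fast, it has the same property. If $\phi$ is slow, integrating \eqref{slow} along horizontal lines from $H^\pm$ gives $\phi\le\phi_0$ near infinity. In both cases $\limsup_{|y|\to\infty}w\le0$.

Suppose $\kappa>\kappa^*$. Since $w=(\kappa-\kappa^*)y_1$ on the slit, the maximum principle gives $w\le w(T)$. But $w=g_T-\tilde g_T$ on $\WW$, and $g_T'(1)>\tilde g_T'(1)$ by Proposition \ref{edge}. This is a contradiction.

(i) Now $w=0$ on $\partial\DD$. Suppose $w\not\equiv0$. We first show that $w$ has one sign.

Let $m(r)=\max_{|y|\le r}|w|$, and let $r_n$ maximize $m(r)r^{-3/2}$ over $r\ge n$. The functions $w_n=w(r_n\,\cdot)/m(r_n)$ are bounded by $\max(1,|y|^{3/2})$, and $\max_{|y|=1}|w_n|=1$. A subsequence converges locally uniformly away from the origin. By Lemma \ref{away}(2) and Schauder estimates, the convergence is $C^1$ near $(0,\pm1)$.

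After odd reflection across $H^\pm$, the limit $V$ solves $\dv(\lambda\nabla V)=0$ in $\R^2$. Both \eqref{symm} and $V(y_1,y_2)-V(y_1,-y_2)$ are harmonic with subquadratic growth. They are odd in $y_1$, so $V=\pm y_1$. Hence, along the subsequence, $w$ has a fixed sign on $|y|=r_n$. After exchanging the two solutions if necessary, the maximum principle gives $w>0$ in $\DD$.

In Cases 1 and 2 of Proposition \ref{edge}, $\mathsf A$ is H\"older continuous up to $T$ in $\QQ^+$. The boundary point lemma gives $\partial_2w^+(T)>0$, while $\partial_1w^+(T)=0$. As $F_{v_2v_2}>0$, we get $p^+(T)>\tilde p^+(T)$. In Case 2 this contradicts \eqref{pT}. In Case 1 the same argument in $\QQ^-$ gives $p^-(T)<\tilde p^-(T)$, which contradicts the continuity of the pressure across $\Gamma_T$.

In Case 3 we return to the variables $x$. The ratios $q/q_0$ and $j/j_0$ are the same functions of $p$ in both streams. So $\Psi=\psi^\pm/j_0^\pm$ is $C^1$ across $\Gamma_T$. It solves a single elliptic equation $\dv(h(|\nabla\Psi|)\nabla\Psi)=0$, with $h=(q/q_0)/(j/j_0)$. The inequality $w>0$ means that $\tilde\Psi>\Psi$ in the fluid. Both functions vanish at $T$, together with their H\"older continuous gradients. The fluid fills an angle $2\pi-\omega>\pi$ at $T$, so it contains a disc touching $T$. This contradicts the boundary point lemma.
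\end{proof}

\section{Construction of the flow and the vortex line}

\begin{lemma}\label{shoot}
Let $(\kappa(\ell),k(\ell))$, $0\le\ell\le1$, be a continuous path with $|k|<\pi/2$. Suppose that the angles $\theta_P^\pm$ of $\PP_{\kappa(\ell)}$ satisfy
\[
\theta_P^\pm<k(0)=0\ \text{ at }\ell=0,\qquad \theta_P^\pm>k(1)\ \text{ at }\ell=1 .
\]
For $R>4$ and small $\delta$, there is $\ell$ such that the problem for $\PP_{\kappa(\ell)}$ and $k(\ell)$ has an approximate solution with $\mu=0$.
\end{lemma}

\begin{proof}
For small $\delta$, the data in \eqref{approx} satisfy the same strict inequalities and are bounded by some $\theta_*<\pi/2$. Outside $[-\theta_*,\theta_*]$, modify $S^\pm$ and $\tan$ so that they become bounded $C^1$ functions on $\R$ with bounded derivatives. Put
\[
\chi=\tfrac12\big(1\pm(1-\xi_1)_+\big)\ \text{ in }\QQ^\pm,\qquad S(\xi,\theta)=\chi S^+(\theta)+(1-\chi)S^-(\theta).
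\]
In terms of $z=\sigma-S(\xi,\theta)$, system \eqref{sys} becomes
\[
\nabla z=J(\mathsf A\nabla\theta+\mathbf f),\qquad \mathsf A=e\mathsf B+S_\theta J,\qquad \mathbf f=Z(\theta)J\nabla\chi .
\]

Given $(\hat\theta,\hat\sigma,\hat\ell)\in C(\overline{\DD_R})^2\times[0,1]$, evaluate $\mathsf A$ and $\mathbf f$ at $(\hat\theta,\hat\sigma)$. By the Lax--Milgram theorem, there is a unique $\theta$ which has the data \eqref{approx} for $\hat\ell$ on $\Sigma^\pm\cup C_R$ and satisfies
\[
\int_{\DD_R}(\mathsf A\nabla\theta+\mathbf f)\cdot\nabla\varphi=0
\]
for all $\varphi\in W^{1,2}$ vanishing on $\Sigma^\pm\cup C_R$. Since $\DD_R$ is simply connected, the function $z$ exists, and it is constant on each of $H^\pm$. Normalize $z=0$ on $H^+$, and let $-\mu$ be its value on $H^-$. Define
\[
\sigma=z+S(\xi,\theta),\qquad \ell=\min\big(1,\max(0,\hat\ell+\mu)\big).
\]

For fixed $R$ and $\delta$, the bounds for $\mathsf A$ and $\mathbf f$ do not depend on $(\hat\theta,\hat\sigma)$. Reflect across $H^\pm$, and open the slit by halving the polar angle at $T$. The linear theory then bounds $(\theta,\sigma)$ in $W^{1,2}$ and in a H\"older space. So the map $(\hat\theta,\hat\sigma,\hat\ell)\mapsto(\theta,\sigma,\ell)$ has relatively compact range. It is continuous, by uniqueness for the linear problem. Schauder's theorem gives a fixed point.

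The maximum principle of Lemma \ref{flux} does not depend on the form of $S^\pm$. It gives $|\theta|\le\theta_*$, so the modifications are inactive. If $\mu>0$, then $\ell=1$, and Lemma \ref{flux} gives $\int_{t_0}^{t_1}(Z+\mu)<0$ on some interval. This is impossible, since $Z\ge0$. If $\mu<0$, then $\ell=0$, and \eqref{fluxineq} gives $\int_{t_0}^0(Z+\mu)>0$ for all small $t_0<0$. This is impossible, since $Z(0)=0$. Hence $\mu=0$.
\end{proof}

\begin{proposition}\label{exist}
For every $\PP$ and $M_c$, there is exactly one $\kappa^*$ such that $\PP_{\kappa^*}$ has a fast reduced solution, and $|\kappa^*|\le\max|(\zeta^\pm)'|$. If $M_0^+>M_0^-$, then $\PP_\kappa$ has a reduced solution for every $\kappa<\kappa^*$. All these solutions obey the bound of Lemma \ref{speed}.
\end{proposition}

\begin{proof}
For a given path, take the approximate solutions of Lemma \ref{shoot} with $\delta=1/R$, and let $R\to\infty$. By Lemmas \ref{away} and \ref{speed}, a subsequence converges away from $T$, locally uniformly and locally weakly in $W^{1,2}$. The bound for $\tau^-$ makes the truncation of $e^-$ inactive on compact subsets of $\overline{\QQ^-}\setminus\{T\}$ for large $R$. So the limit is a reduced flow for the limiting value of $\kappa$.

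Suppose that $k=0$ along the subsequence. We claim that (F) holds in the limit. If an approximate solution were positive on some $C_r$, $2\le r<R$, Lemma \ref{flux} would give $ct_1^2\le-\int_0^{t_1}Z\le0$ for small $t_1>0$. If it were negative there, we would get $ct_0^2\le\int_{t_0}^0Z=O(|t_0|^3)$ for all small $t_0<0$. Both are impossible, and (F) passes to the limit. By Lemma \ref{conv} and Proposition \ref{far}, the limit is then a fast reduced solution.

First take the path with $k=0$ and $\kappa$ running from $-K$ to $K$, where $K>\max|(\zeta^\pm)'|$ is arbitrary. This gives a fast reduced solution for some $\kappa^*\in[-K,K]$. The value $\kappa^*$ is unique by Proposition \ref{comp}(ii).

Now let $M_0^+>M_0^-$ and $\kappa_0<\kappa^*$, and take also $K>|\kappa_0|$. Use the path which runs from $(-K,0)$ to $(\kappa_0,0)$, and then lowers $k$ below all the angles of $\PP_{\kappa_0}$. If the selected points lay on the first segment along a subsequence, we would obtain a fast reduced solution for some $\kappa\le\kappa_0<\kappa^*$. This is impossible. So the limit is a reduced flow past $\PP_{\kappa_0}$, and it is a reduced solution by Lemma \ref{conv}.
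\end{proof}

\begin{proof}[Proof of the Main Theorem]
Any two subsonic flows are reduced flows for a common $M_c$. So (a), (b), (c), and the uniqueness and nonexistence statements in (d), follow from Lemma \ref{conv} and Propositions \ref{edge}, \ref{far} and \ref{comp}. For equal Mach numbers, note that every solution is fast.

\textbf{Removal of the cut-off.} The Reduced Problem depends on $U_0^\pm$ only through $M_0^\pm$. Take $M_c=\frac12$. By Lemma \ref{speed} and \eqref{S}, the fast reduced solution satisfies $\sigma\le C$, with $C$ depending only on $\PP$. The cut-off is inactive in both streams as long as $M^+(p)<\frac12$. The value of $\sigma$ at which $M^+=\frac12$ tends to $+\infty$ as $M_0^+\to0$. So $\PP$ is subcritical for small $M_0^+$.

For fixed $U_0^\pm$ and the profile $\ve\PP$, we can take $\theta_*\le C\ve$. Then $\sigma\le C\ve$, and the cut-off is again inactive for small $\ve$.

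\textbf{Continuation.} Consider the family in (d), with parameter $\kappa\le\kappa^*$, or one of the two families of fast solutions in (e). Along each family the case of Proposition \ref{edge} does not change. For fixed $M_c$, we claim that $\inf_{\QQ^\pm}p$ for the reduced solution depends continuously on the parameter.

Let the parameters converge. By Lemmas \ref{away} and \ref{speed} and Proposition \ref{edge}, a subsequence converges to a reduced flow. The pressures converge locally uniformly, including at $T$. Property (F) is preserved, so by Lemma \ref{conv} the limit is a reduced solution, and it is fast in (e). It is the unique one for the limiting parameter. By Lemma \ref{flux}, the supremum of $|\theta|$ outside $C_r$ is its maximum on $C_r$. By \eqref{z}, this also controls $\sigma$ outside $C_{2r}$. So the convergence is uniform near infinity, which proves the claim.

Since $M_c$ can be taken arbitrarily close to $1$, the set of parameters for which the cut-off can be removed is relatively open. It also contains every limit of its points along which $\sup M$ stays below a number less than $1$. Take the maximal interval in this set which starts at $\kappa^*$, at $M_0^+=0$, or at $\ve=0$. Then $\sup M\to1$ at its other end, if that end is finite. (If $M_\crit=1$, use $\sup M\ge M_0^+$.)

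Finally, $\kappa_\crit>-\infty$. Indeed, $j^+\cos\theta_P^+(0)=j_0^+$ at $O$, and $j^+$ is bounded by its sonic value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thin}]
For the fast solutions, $|\kappa^*|+|\theta|\le C\ve$. By Lemma \ref{away}, the equations are uniformly elliptic away from $T$, uniformly in $\ve$. In Step 1 of Proposition \ref{far}, $\epsilon$ and $R_0$ can therefore be chosen independently of $\ve$, and the bounds are proportional to $\sup|\theta|$. This gives the stated estimates.

The linear theory also shows that $(\theta,\sigma)/\ve$ is locally bounded and equicontinuous on $\overline\DD\setminus\{T\}$. Along a subsequence, $\kappa^*/\ve\to\kappa_1$ and $\theta/\ve\to V$, while $\sigma/\ve\to0$ on $H^\pm$. Multiply $\xi_2$ by $\sqrt{b_0^\pm}$ and reflect evenly across $H^\pm$. Then $V$ is bounded, tends to zero at infinity, and satisfies
\begin{equation}\label{linear}
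\begin{cases}
\dv(\lambda\nabla V)=0&\text{outside }[-1,1]\times\{0\},\\
V(t,\pm0)=(\zeta^\pm)'(|t|)+\kappa_1&\text{for }0<|t|<1 .
\end{cases}
\end{equation}
The function \eqref{symm} is bounded and harmonic outside the segment. Its value at infinity is the mean of its boundary values with respect to $dt/(\pi\sqrt{1-t^2})$. Therefore
\begin{equation}\label{mean}
0=(\lambda^++\lambda^-)(\KK+\kappa_1).
\end{equation}
So $\kappa^*/\ve\to-\KK$.

The profile $\ve\PP$ corresponds to $\kappa=0$, and the nonexistence statements follow from (d). If $\KK<0$ and $M_0^+>M_0^-$, then $\kappa^*>0$. Proposition \ref{exist}, with a path of size $O(\ve)$, gives a reduced solution for $\kappa=0$ with $\sigma\le C\ve$. The cut-off is inactive for small $\ve$. The solution is unique by (a) and slow by (c) and (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Let $\DD$ now be the Riemann sphere minus the slit, and let $\WW$ be the rest of the extended real axis. System \eqref{sys} keeps its form and its ellipticity constants under inversion, so $\infty$ is an ordinary point of $\WW$. Truncate $e^-$, and modify the data on $\Sigma^-$ near both ends as in \eqref{approx}, so that they match those on $\Sigma^+$. Replace the conditions on $H^\pm$ and $C_R$ by $\sigma(\infty)=0$.

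With frozen coefficients, this is a Dirichlet problem for $\theta$ in a simply connected domain, followed by the choice of a conjugate function $\sigma$. Schauder's theorem gives a solution as in Lemma \ref{shoot}, with no parameter $\ell$. The angle $\theta$ lies between the extremes of its data. The proof of Lemma \ref{away} applies away from $O$ and $T$, including at $\infty$, with $z^\pm=\tau^\pm(\sigma)$ normalized at $\infty$.

By \eqref{key} and Caccioppoli's inequality, the integral of $|\nabla\sigma|^2$ over $2<|\xi|<3$ is at most $C\theta_*^2$. So $\sigma$ oscillates by at most $C\theta_*$ on some circle in this annulus. The maximum principle then gives $|\sigma|\le C\theta_*$ for $|\xi|\ge3$. Since $\theta_P^+(0)\ge\theta_P^-(0)$, the modification at $O$ has the same favourable sign as the one at $T$. The proof of Lemma \ref{speed} thus gives $\sigma\le C(\theta_*+N)$, with $C$ independent of $M_0^\pm$.

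Let $\delta\to0$, and remove the cut-off as in the proof of the Main Theorem. The limit is continuous at $\infty$ and $\sigma(\infty)=0$, which is the far field condition with $\theta_\infty=\theta(\infty)$. Proposition \ref{edge} is local. It applies at $T$, and also at $O$ after the flow is reflected and reversed.
\end{proof}

\end{document}
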